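\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wG}{\widehat{\Gamma}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wF}{\widehat{\mathcal{F}}}
\newcommand{\cS}{\mathcal{S}_3}
\newcommand{\Z}{\mathbb{Z}}

\title{Presentations of the Saturated Cluster Modular Groups\\
of Types $X_7$ and $X_6$ from Four Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ishibashi's presentations of the saturated cluster
modular groups of types $X_7$ and $X_6$. Four identities between mutation
sequences give the presentation for $X_7$. The same four identities, read while
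following one frozen vertex, give the presentation for $X_6$. The proof also
shows that the second group is a central product of two braid groups on three
strands, extended by the involution exchanging them.
\end{abstract}

\section{Introduction and main results}

The \emph{cluster modular group} $\Gamma_R$ of a quiver $R$, introduced by Fock
and Goncharov~\cite{FG09}, consists of the sequences of mutations and
relabellings that return to $R$, taken up to their effect on cluster variables.
If one imposes only the square and pentagon relations between mutations, one
obtains the \emph{saturated cluster modular group} $\wG_R$ \cite{FG08}, which
surjects onto $\Gamma_R$.

Among the quivers of finite mutation type, classified in~\cite{FeST}, are the two
exceptional quivers found by Derksen and Owen~\cite{DO}. The quiver $X_7$ is the
union of the three triangles
\[
0\to1\Rightarrow2\to0,\qquad 0\to3\Rightarrow4\to0,\qquad 0\to5\Rightarrow6\to0,
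\]
where $\Rightarrow$ is a double arrow, and $X_6$ is obtained by deleting the
vertex $6$. Let $\cS$ be the symmetric group of $\{1,3,5\}$, with transpositions
$\sigma_{ij}$ and cycles $\sigma_{ijk}\colon i\mapsto j\mapsto k\mapsto i$.
The following two theorems are the main result of Ishibashi~\cite{Ish20}.

\begin{thm}[Ishibashi]\label{thm:X7}
The group $\wG_{X_7}$ has a presentation with generators $\cS$ and
$\phi_i,\psi_i$ $(i=1,3,5)$, whose relations are those of $\cS$ together with
\begin{gather*}
\rho\phi_i\rho^{-1}=\phi_{\rho(i)},\qquad
\rho\psi_i\rho^{-1}=\psi_{\rho(i)}\qquad(\rho\in\cS),\\
\phi_1\phi_3=\phi_3\phi_1,\qquad \phi_1=\psi_1^2\sigma_{35},\qquad
(\psi_3^{-1}\psi_1)^2=1,\qquad \sigma_{153}\psi_5\psi_1\psi_3\psi_5\psi_1=1.
\end{gather*}
\end{thm}

\begin{thm}[Ishibashi]\label{thm:X6}
The group $\wG_{X_6}$ has a presentation with generators
$\alpha_1,\alpha_2,\beta_1,\beta_2,\sigma$ and relations
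\begin{gather}
\sigma^2=1,\qquad \alpha_2=\sigma\alpha_1\sigma^{-1},\qquad
 \beta_2=\sigma\beta_1\sigma^{-1},\label{I1}\\
\alpha_1\alpha_2=\alpha_2\alpha_1,\qquad \beta_1^{-1}\alpha_2\beta_1=\alpha_1,\qquad
 \beta_1=\alpha_1(\beta_1\alpha_2\beta_1^{-1})\alpha_2^{-1}\sigma^{-1},\label{I2}\\
(\beta_2\beta_1^{-1})^2=1,\label{I3}\\
(\alpha_2\beta_2\beta_1^{-1}\alpha_1^{-1})^3=1,\qquad
 \beta_2(\beta_1\alpha_1)^{-1}\beta_2=(\alpha_2\beta_1)\,\sigma\,(\alpha_2\beta_1)^{-1}.
 \label{I4}
\end{gather}
\end{thm}

The proof in~\cite{Ish20}, which is the only one we know, constructs a
simply-connected $2$-complex and applies Brown's theorem on groups acting on such
complexes~\cite{Brown}. The two types are treated separately. For $X_6$ this
involves five quivers, eleven edges and eleven polygons, and most of the
resulting relations are left to the reader to verify.

In this paper we prove both theorems, with the same generators, by an argument
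that can be checked entirely by hand. A normal form for mutation sequences takes
the place of the complex and of Brown's theorem. The main saving is that
\emph{no quiver of type $X_6$ is ever mutated}. We regard such a quiver as a
quiver of type $X_7$ with one marked vertex at which mutation is forbidden. The
relations for $X_6$ are then the four relations for $X_7$, and to write them down
one only has to follow the mark. The presentation that comes out is easy to
recognize.

\begin{thm}\label{thm:braid}
The group $\wG_{X_6}$ has a presentation with generators $\sigma,\alpha_1,u_1$
and relations
\begin{gather}
\sigma^2=1,\qquad [u_1,u_2]=1,\qquad u_1^3=u_2^3,\label{G1}\\
[\alpha_1,\alpha_2]=[u_1,\alpha_2]=1,\qquad \alpha_1u_1\alpha_1=u_1^2,\label{G2}
\end{gather}
where $\alpha_2:=\sigma\alpha_1\sigma$ and $u_2:=\sigma u_1\sigma$.
\end{thm}

\begin{rem}\label{rem:braid}
On substituting $u=\alpha\gamma$, the relation $\alpha u\alpha=u^2$ becomes
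$\alpha\gamma\alpha=\gamma\alpha\gamma$. Hence it presents the braid group $B_3$,
whose centre is generated by $u^3$. Theorem~\ref{thm:braid} therefore says that
\[
\wG_{X_6}\cong\big((B_3\times B_3)/\langle(u^3,u^{-3})\rangle\big)\rtimes\Z/2,
\]
with $\Z/2$ exchanging the factors. We will also see that the two
relations~\eqref{I4} are redundant.
\end{rem}

\medskip\noindent\textbf{Related work.}
The loops $\phi_i,\psi_i$ and the four polygons for $X_7$ are taken
from~\cite{Ish20}, and the groupoid point of view goes back to~\cite{FG09}. Our
normal form is an elementary instance of Bass--Serre theory~\cite{Serre}, and
collapsing a tree in a groupoid is the classical Reidemeister--Schreier
method~\cite{Higgins}. Greenberg and Kaufman~\cite{GK} computed the cluster
modular groups of affine and doubly extended types, and Zhao and Zhu~\cite{ZZ}
give algorithms for finding generators of cluster automorphism groups. The link
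between $X_7$ and the closed surface of genus two~\cite{CS,ACDKSSS} suggested
looking for two copies of $B_3$ in $\wG_{X_6}$. It is not used in the proofs.

\medskip\noindent\textbf{First homology groups.}
The abelianizations found in~\cite{Ish20} follow at once.

\begin{cor}
We have $H_1(\wG_{X_7};\Z)\cong\Z/5\times\Z/2$ and
$H_1(\wG_{X_6};\Z)\cong\Z\times\Z/2$.
\end{cor}

\begin{proof}
Abelianizing Theorem~\ref{thm:X7} leaves the generators $\psi_1,\sigma_{35}$ and
the relations $\psi_1^5=\sigma_{35}^2=1$. Abelianizing Theorem~\ref{thm:braid}
gives $u_1=\alpha_1^2$, and leaves the generators $\alpha_1,\sigma$ and the
relation $\sigma^2=1$.
\end{proof}

\medskip\noindent\textbf{Cluster Dehn twists.}
We also recover the application of the presentations given in~\cite{Ish20}.

\begin{cor}\label{cor:Dehn}
Six cluster Dehn twists generate $\Gamma_{X_7}$, and four cluster Dehn twists
generate a subgroup of index at most two in $\Gamma_{X_6}$.
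\end{cor}

The analogous statements of~\cite{Ish20} for $\widetilde E_6$, $\widetilde E_7$,
$\widetilde E_8$ and $G_2^{(*,*)}$ rest on earlier computations of those groups
by other authors, and we do not revisit them.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:groupoid} presents
a groupoid that has both $\wG_{X_7}$ and $\wG_{X_6}$ as vertex groups.
Section~\ref{sec:pres} extracts the presentations from it, and
Section~\ref{sec:Dehn} proves Corollary~\ref{cor:Dehn}.

\section{Basic definitions}\label{sec:def}

\subsection{Mutations and saturated cluster modular groups}

Quivers have a finite vertex set $I$ and no loops or $2$-cycles. The
\emph{mutation} $\mu_p$ adds an arrow $a\to b$ for each path $a\to p\to b$,
reverses the arrows at $p$, and cancels $2$-cycles. A permutation $\pi$ of $I$
renames each vertex $p$ as $\pi(p)$. These operations define an action on quivers
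of the group of \emph{mutation sequences}
\[
W_I=(\Z/2)^{*I}\rtimes\mathfrak S(I),\qquad
\mu_p^2=1,\qquad \pi\mu_p\pi^{-1}=\mu_{\pi(p)}.
\]
All products are read from right to left. Each $w\in W_I$ has a unique
\emph{normal form}
\begin{equation}\label{normal}
w=\pi\mu_{p_n}\cdots\mu_{p_1},\qquad p_{l+1}\ne p_l .
\end{equation}
We call $n$ the \emph{length} of $w$, and put $w(p):=\pi(p)$.

A \emph{face} $(R;p,q)$ is a quiver $R$ with two distinct vertices joined by
$e\le1$ arrows. Its \emph{standard sequence}, which fixes $R$, is
\[
r_{pq}=\big((p\ q)\mu_p\big)^{4+e}=
\begin{cases}
\mu_q\mu_p\mu_q\mu_p & (e=0),\\
(p\ q)\mu_p\mu_q\mu_p\mu_q\mu_p & (e=1).
\end{cases}
\]
Both $(p\ q)\mu_q$ and $\mu_p\cdot(p\ q)\mu_p\cdot\mu_p$ are inverse to
$(p\ q)\mu_p$. Therefore
\begin{equation}\label{conj}
r_{qp}=r_{pq}^{-1}=\mu_pr_{pq}\mu_p,\qquad
\pi r_{pq}\pi^{-1}=r_{\pi(p)\pi(q)}.
\end{equation}

\begin{dfn}[\cite{FG08,Ish20}]
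The group $\wG_R$ is the quotient of the stabilizer of $R$ in $W_I$ by the
elements $w^{-1}r_{pq}w$, where $w\in W_I$ and $(wR;p,q)$ is a face.
\end{dfn}

\subsection{The quivers of type $X_7$}

From now on $I=\{0,\dots,6\}$ and $W=W_I$. The letters $(i,j,k)$ always denote an
ordering of $\{1,3,5\}$, and $i':=i+1$. An element $\rho\in\cS$ acts on $I$ by
$0\mapsto0$, $i\mapsto\rho(i)$, $i'\mapsto\rho(i)'$. Put $Q=X_7$ and $P=\mu_0Q$.
Their arrows, as $(i,j,k)$ varies, are
\[
Q\colon\quad 0\to i\Rightarrow i'\to0;\qquad\qquad
P\colon\quad i\to0\to i',\quad i\to i',\quad i'\to j .
\]
The quivers are not isomorphic, since $P$ has no double arrow. In both, $0$ is
the only vertex with six neighbours, so every automorphism fixes $0$ and commutes
with $\mu_0$. Hence $\operatorname{Aut}P=\operatorname{Aut}Q=\cS$. Define
\[
\phi_i=(i\ i')\mu_i,\qquad \psi_i=c_i\mu_i,\qquad\text{where}\quad
c_i=(0\ i\ i')(j\ j'\ k\ k').
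\]
The permutation $c_i$ does not depend on the order of $j$ and $k$, so
\begin{equation}\label{equiv}
\rho\mu_0=\mu_0\rho,\qquad \rho\phi_i=\phi_{\rho(i)}\rho,\qquad
\rho\psi_i=\psi_{\rho(i)}\rho\qquad(\rho\in\cS).
\end{equation}

\begin{lem}\label{lem:mut}
We have $\phi_iQ=Q$ and $\psi_iP=P$.
\end{lem}

\begin{proof}
Mutating $Q$ at $i$ replaces the triangle through $i$ by
$0\to i'\Rightarrow i\to0$ and changes nothing else. For $P$, we list the heads
of the arrows leaving each vertex $p$:
\[
\begin{array}{c|ccccccc}
p & 0 & i & i' & j & j' & k & k'\\ \hline
\text{in }P & i',j',k' & 0,i' & j,k & 0,j' & i,k & 0,k' & i,j\\
\text{in }\mu_iP & i,i' & j',k' & i,j,k & 0,j' & i',k & 0,k' & i',j
\end{array}
\]
The permutation $c_i$ sends the entry of the last row under $p$ to the entry of
the middle row under $c_i(p)$.
\end{proof}

\section{The groupoid of marked quivers}\label{sec:groupoid}

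\subsection{Marks and moves}

A \emph{mark} is an element $v\in I\cup\{*\}$. The symbol $*$ is fixed by all
permutations and means that no vertex is frozen. The element~\eqref{normal} is
\emph{admissible at $v$} if no $p_l$ equals $v$. In that case $w^{-1}$ is
admissible at $w(v)$, and $w'w$ is admissible at $v$ whenever $w'$ is admissible
at $w(v)$.

Let $\F$ be the groupoid whose objects are the pairs $(R,v)$ with $R\in\{P,Q\}$,
and whose morphisms $(R,v)\to(R',v')$ are the $w\in W$ admissible at $v$ with
$wR=R'$ and $w(v)=v'$. Let $\wF$ be its quotient by the loops
\begin{equation}\label{relator}
w^{-1}r_{pq}w\ \text{ at }(R,v),\qquad
w\text{ admissible at }v,\quad (wR;p,q)\text{ a face},\quad w(v)\notin\{p,q\}.
\end{equation}
This family is closed under conjugation in $\F$. By definition, the vertex group
of $\wF$ at $(Q,*)$ is $\wG_{X_7}$.

The \emph{moves} from $Q$ are $\mu_0$ and the $\phi_i^{\pm1}$, and the moves from
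$P$ are $\mu_0$ and the $\psi_i^{\pm1}$. By Lemma~\ref{lem:mut}, each move ends
at $P$ or $Q$. We have $\phi_i^{-1}=(i\ i')\mu_{i'}$ and
$\psi_i^{-1}=c_i^{-1}\mu_{i'}$. So for each $R\in\{P,Q\}$ and $p\in I$ there is
exactly one move $m$ from $R$ of the form $\pi\mu_p$. We say that $m$
\emph{mutates $p$}. Its inverse is the move from $mR$ that mutates $m(p)$.

\begin{lem}\label{lem:normal}
Let $(R,v)$ be an object of $\F$.
\begin{enumerate}
\item[$(1)$] Every $w$ admissible at $v$ can be written as $\pi m_n\cdots m_1$,
where $\pi$ is a permutation and $m_1,\dots,m_n$ is a path of admissible moves
starting at $(R,v)$. If $wR\in\{P,Q\}$, then $\pi\in\cS$.
\item[$(2)$] Such a product has length $n$ if $m_{l+1}\ne m_l^{-1}$ for all $l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $w$ is as in~\eqref{normal} with $n>0$, let $m_1$ be the move from $R$
that mutates $p_1$. Then $wm_1^{-1}$ has length $n-1$ and is admissible at
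$m_1(v)$, so induction applies. If $wR\in\{P,Q\}$, then $\pi$ is an isomorphism
between two of the quivers $P,Q$, so it lies in $\cS$.

(2) Move all permutations to the left. The mutations coming from
$m_l=\pi_l\mu_p$ and from $m_{l+1}$ then have the same index only if $m_{l+1}$
mutates $\pi_l(p)$, that is, only if $m_{l+1}=m_l^{-1}$.
\end{proof}

\begin{lem}\label{lem:freeze}
The vertex group of $\wF$ at $(Q,6)$ is $\wG_{X_6}$.
\end{lem}

\begin{proof}
The elements of $W$ that are admissible at $6$ and fix $6$ form the subgroup
$W'=W_{I\setminus\{6\}}$, whose action commutes with deletion of the vertex $6$.
Thus an element of $W'$ fixing $Q$ fixes $X_6$. Conversely, suppose that
$w\in W'$ fixes $X_6$. Then $wQ$ contains $X_6$, and so has a double arrow. By
Lemma~\ref{lem:normal}(1) it is isomorphic to $Q$. Its third triangle must
complete the arrow $0\to5$, which forces $wQ=Q$. So $Q$ and $X_6$ have the same
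stabilizer in $W'$.

In~\eqref{relator} with $(R,v)=(Q,6)$ we may assume $w\in W'$, because
by~\eqref{conj} the loop is unchanged when one permutation is applied to $w$,
$p$ and $q$. These loops are then exactly the relators defining $\wG_{X_6}$.
\end{proof}

\subsection{Four relations}

\begin{lem}\label{lem:four}
The standard sequences of the faces $(Q;i,j)$, $(P;i,0)$, $(P;i,j)$, $(P;i,j')$
are, respectively,
\[
\phi_j^{-1}\phi_i^{-1}\phi_j\phi_i,\qquad
\mu_0\phi_i^{-1}\mu_0\,\sigma_{jk}\psi_i^2,\qquad
(\psi_j^{-1}\psi_i)^2,\qquad (\sigma_{ijk}\psi_i)^5 .
\]
The groupoid $\wF$ is the quotient of $\F$ by these loops, each taken with every
mark other than the two vertices of its face.
\end{lem}

\begin{proof}
The first word equals $\mu_j\mu_i\mu_j\mu_i$, since each of $(i\ i')$, $\mu_i$
commutes with $(j\ j')$, and $(i\ i')$ commutes with $\mu_j$. For the others,
multiply permutations:
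\begin{equation}\label{perms}
(i\ i')\sigma_{jk}c_i^2=(0\ i),\qquad
c_j^{-1}c_i=(0\ k')(i'\ j'),\qquad
\sigma_{ijk}c_i=(0\ j\ k'\ k\ i')(i\ j').
\end{equation}
As $\psi_i^2=c_i^2\mu_0\mu_i$, the second word is
$\mu_0\mu_i\mu_0(0\ i)\mu_0\mu_i=r_{i0}$. Next, $\psi_j^{-1}\psi_i$ is
$\mu_j\mu_i$ times an involution fixing $i$ and $j$, so its square is $r_{ij}$.
Finally, $\sigma_{ijk}\psi_i$ is $(i\ j')\mu_i$ times a $5$-cycle fixing $i$ and
$j'$, so its fifth power is $r_{ij'}$.

By Lemma~\ref{lem:normal}(1) and~\eqref{conj}, each loop~\eqref{relator} is
conjugate in $\F$ to a loop $r_{pq}$ at an object $(R,v)$, where $(R;p,q)$ is a
face and $v\notin\{p,q\}$. The order of $p$ and $q$ is immaterial. A move $m$
that mutates $p$ or $q$ is admissible at $v$, and by~\eqref{conj} it conjugates
$r_{pq}$ to the standard sequence of $(mR;m(q),m(p))$. Such moves give the chains
\begin{gather*}
(Q;i,j)\xrightarrow{\phi_i}(Q;i',j)\xrightarrow{\phi_j}(Q;i',j'),\qquad
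(P;i,j)\xrightarrow{\psi_i}(P;i',j'),\\
(Q;0,i)\xrightarrow{\mu_0}(P;0,i)\xrightarrow{\psi_i}(P;i,i')
\xrightarrow{\psi_i}(P;i',0)\xrightarrow{\mu_0}(Q;i',0).
\end{gather*}
A pair of vertices has one of the forms $\{0,i\}$, $\{0,i'\}$, $\{i,i'\}$,
$\{i,j\}$, $\{i,j'\}$, $\{i',j'\}$, and $(Q;i,i')$ is not a face. So the chains
contain every face of $P$ and $Q$ except $(P;i,j')$, and each chain contains one
of the other three faces in the statement.
\end{proof}

The object $(Q,0)$ is not connected to any other object, and we discard it. For
$v\ne0$ we identify $(Q,v)$ with $(P,v)$ along $\mu_0$, which does not change the
vertex groups. The objects are now just the marks. We write $g[v]$ for the
morphism $v\to g(v)$ given by $g$.

\begin{prop}\label{prop:main}
After these identifications, $\wF$ has a presentation with generators
\[
\rho[v]\quad(\rho\in\cS),\qquad \psi_i[v]\quad(v\ne i),\qquad
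\phi_i[v]\quad(v\ne0,i).
\]
The relations are the multiplication table of $\cS$, the relations
$\rho\phi_i=\phi_{\rho(i)}\rho$ and $\rho\psi_i=\psi_{\rho(i)}\rho$ at every mark
where they are defined, and
\begin{align}
\phi_i\phi_j&=\phi_j\phi_i &&\text{at }v\ne0,i,j,\tag{A}\label{A}\\
\phi_i&=\sigma_{jk}\psi_i^2 &&\text{at }v\ne0,i,\tag{B}\label{B}\\
(\psi_j^{-1}\psi_i)^2&=1 &&\text{at }v\ne i,j,\tag{C}\label{C}\\
(\sigma_{ijk}\psi_i)^5&=1 &&\text{at }v\ne i,j'.\tag{D}\label{D}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:normal}(1), the admissible moves and $\cS$ generate $\F$. The
multiplication table of $\cS$, the relations~\eqref{equiv} and cancellation of
inverse moves bring any word to the form $\rho m_n\cdots m_1$ with
$m_{l+1}\neq m_l^{-1}$. By Lemma~\ref{lem:normal}(2), this is trivial only if
$n=0$ and $\rho=1$. So these relations present $\F$. Now add the relators of
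Lemma~\ref{lem:four} and set $\mu_0=1$.
\end{proof}

\section{Presentations of $\wG_{X_7}$ and $\wG_{X_6}$}\label{sec:pres}

\subsection{Type $X_7$}

\begin{proof}[Proof of Theorem~\ref{thm:X7}]
The mark $*$ is a component of $\wF$ by itself, so Proposition~\ref{prop:main}
with $v=*$ is a presentation of $\wG_{X_7}$. Conjugation by $\cS$ reduces
\eqref{A}--\eqref{D} to the case $(i,j,k)=(1,3,5)$. These are the stated
relations, because $\sigma_{35}$ commutes with $\psi_1$ and
$(\sigma_{135}\psi_1)^5=\sigma_{153}\psi_5\psi_1\psi_3\psi_5\psi_1$.
\end{proof}

\subsection{Type $X_6$}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
The six generators $\psi_i[0]\colon0\to i$ and $\psi_i[i']\colon i'\to0$ form a
spanning tree on the marks $v\in I$. By Lemma~\ref{lem:freeze}, we obtain a
presentation of $\wG_{X_6}$ by setting them equal to $1$ in
Proposition~\ref{prop:main}. The relations $\rho\psi_i=\psi_{\rho(i)}\rho$ at $0$
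and $i'$ then say that $\rho[v]$ is independent of $v$. Relation~\eqref{B}
eliminates every $\phi_i[v]$, and makes the relations
$\rho\phi_i=\phi_{\rho(i)}\rho$ redundant. We are left with one copy of $\cS$ and
the generators
\[
x_{ij}:=\psi_i[j],\qquad y_{ij}:=\psi_i[j'],
\]
on which $\cS$ acts by conjugation through the indices, subject to \eqref{A},
\eqref{C} and \eqref{D}. Since $\cS$ permutes the ordered pairs $(i,j)$ simply
transitively, its action on the $x_{ij}$ merely expresses each of them in terms
of $x:=x_{15}$.

\emph{Relation~\eqref{C}.} Following the mark through $\psi_i$ and then
$\psi_j^{-1}$ gives
\[
\begin{array}{c|ccccc}
\text{path of the mark} & 0\to i\to k' & k'\to j\to0 & i'\to0\to j'
 & j'\to k\to i' & k\to k'\to k\\ \hline
\psi_j^{-1}\psi_i & y_{jk}^{-1} & y_{ik} & 1 & y_{ji}^{-1}y_{ij}
 & x_{jk}^{-1}x_{ik}
\end{array}
\]
Thus \eqref{C} at the marks other than $k$ says that $y_{ik}=y_{jk}$ and
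$y_{ij}=y_{ji}$. In other words, all six $y_{ij}$ equal a single element $z$,
which commutes with $\cS$. At the mark $k$ it says, up to conjugation, that
\begin{equation}\label{leftover}
(x_{15}x_{35}^{-1})^2=1.
\end{equation}
So $\wG_{X_6}$ is the quotient of the free product
$(\cS\times\langle z\rangle)*\langle x\rangle$ by \eqref{A}, \eqref{D}
and~\eqref{leftover}.

\emph{Change of generators.} Put $\sigma=\sigma_{13}$, $t=\sigma_{35}$ and
$\tau=\sigma_{135}=\sigma t$, and set
\[
u_1=\tau^{-1}z,\qquad u_2=\sigma u_1\sigma=\tau z,\qquad
\alpha_1=xtz=xu_1\sigma,\qquad \alpha_2=\sigma\alpha_1\sigma .
\]
Then $\tau=u_1u_2^{-1}$ and $z=u_1^2u_2^{-1}$. The group
$\langle\tau\rangle\times\langle z\rangle$ is the abelian group on $u_1,u_2$ with
the single relation $u_1^3=u_2^3$, and $\sigma$ exchanges $u_1$ and $u_2$. Hence
\eqref{G1} is a presentation of $\cS\times\langle z\rangle$. We use $\alpha_1$ as
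a generator in place of $x$.

\emph{Relation~\eqref{A}.} Since $x_{13}=txt$, relation~\eqref{B} gives
\[
\phi_5[6]=\sigma,\qquad \phi_1[6]=tx_{13}z=\alpha_1,\qquad
\phi_1[5]=tzx=u_1\alpha_2u_1^{-1},
\]
and $\phi_3[v]=\sigma\phi_1[v]\sigma$ for $v=5,6$. Up to $\cS$ there are three
instances of~\eqref{A}. The relation $\phi_1\phi_5=\phi_5\phi_1$ at $6$ reads
$\phi_1[5]\,\sigma=\sigma\alpha_1$, that is, $[u_1,\alpha_2]=1$. Given this,
$\phi_1[5]=\alpha_2$, and the relations $\phi_1\phi_3=\phi_3\phi_1$ at $5$ and at
$6$ both read $[\alpha_1,\alpha_2]=1$.

\emph{Relation~\eqref{D}.} By~\eqref{perms}, $\tau\psi_1$ moves the mark along
the cycle $0\to3\to6\to5\to2\to0$. Hence all instances of~\eqref{D} are conjugate
to
\[
\tau\cdot\tau x\cdot\tau z\cdot\tau x_{13}\cdot\tau=1,
\qquad\text{that is,}\qquad x\,\tau^{-1}z\,x_{13}=1 .
\]
Substituting $x=\alpha_1z^{-1}t$ and $x_{13}=t\alpha_1z^{-1}$ turns this into
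$\alpha_1\tau\alpha_1=z$, or $\alpha_1u_1u_2^{-1}\alpha_1=u_1^2u_2^{-1}$. As
$u_2$ commutes with $\alpha_1$ by~\eqref{A}, this is $\alpha_1u_1\alpha_1=u_1^2$.

We have now obtained exactly \eqref{G1} and \eqref{G2}, and it remains to see
that they imply~\eqref{leftover}. They show that $\langle\alpha_1,u_1\rangle$
commutes with $\langle\alpha_2,u_2\rangle$. From
$x_{15}=\alpha_1u_2^{-1}\sigma$ and $x_{35}=\alpha_2u_1^{-1}\sigma$ we get
$x_{15}x_{35}^{-1}=(\alpha_1u_1)(\alpha_2u_2)^{-1}$, whose square is
$u_1^3u_2^{-3}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X6}]
We show that the two presentations are equivalent. Assume~\eqref{I1}, and replace
the generator $\beta_1$ by $u_1:=\beta_1\alpha_1\sigma$, so that
\[
\beta_1=u_1\alpha_2^{-1}\sigma,\qquad \beta_2=u_2\alpha_1^{-1}\sigma .
\]
The first two relations in~\eqref{I2} become $[\alpha_1,\alpha_2]=1$ and
$[u_1,\alpha_2]=1$. Then $\beta_1\alpha_2\beta_1^{-1}=u_1\alpha_1u_1^{-1}$, and
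the third becomes $\alpha_1u_1\alpha_1=u_1^2$. So \eqref{I2} is equivalent
to~\eqref{G2}, which we now assume.

For $l=1,2$ put $\Delta_l=u_l\alpha_l$ and
$\gamma_l=u_l\alpha_lu_l^{-1}=\alpha_l^{-1}u_l$. Then $\Delta_l^2=u_l^3$ and
$\omega:=\beta_2\beta_1^{-1}=\Delta_2\Delta_1^{-1}$. If $[u_1,u_2]=1$, then
$\omega^2=u_2^3u_1^{-3}$. So to prove that \eqref{I3} is equivalent
to~\eqref{G1}, it suffices to deduce $[u_1,u_2]=1$ from $\omega^2=1$. Now
$\omega^2=1$ gives $\omega=\Delta_2\Delta_1^{-1}=\Delta_1\Delta_2^{-1}$. Since
$\alpha_1$ commutes with $\Delta_2$ and $\alpha_2$ commutes with $\Delta_1$, we
get
\[
\omega\alpha_l\omega^{-1}=\Delta_l\alpha_l\Delta_l^{-1}=\gamma_l\qquad(l=1,2).
\]
Hence $\gamma_1$ commutes with $\gamma_2$. By~\eqref{G2}, $\alpha_1$ commutes
with $\alpha_2$ and $\gamma_2$, and $\alpha_2$ commutes with $\gamma_1$.
Therefore $u_1=\alpha_1\gamma_1$ commutes with $u_2=\alpha_2\gamma_2$.

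Finally, \eqref{G1} and \eqref{G2} imply~\eqref{I4}. Indeed,
$\alpha_2\omega\alpha_1^{-1}=u_2^2u_1^{-2}$ has trivial cube, and since
$\beta_1\alpha_1=\alpha_2\beta_1=u_1\sigma$ we have
\[
\beta_2(\beta_1\alpha_1)^{-1}\beta_2=u_2^2u_1^{-2}\sigma=u_1u_2^{-1}\sigma
=(\alpha_2\beta_1)\,\sigma\,(\alpha_2\beta_1)^{-1}.\qedhere
\]
\end{proof}

\begin{rem}
Our generators are those of~\cite[Section~4]{Ish20}. For $X_7$, the loop $\psi_1$
based at $Q$ is $\mu_0\psi_1\mu_0=(0\ 1\ 2)(3\ 4\ 5\ 6)\mu_2\mu_1\mu_0$. For
$X_6$, we have $\beta_1=x^{-1}$, and the tree joins the mark $6$ to the mark $5$
by $\psi_5^2$. As loops at $(Q,6)$, therefore,
\[
\sigma=(1\ 3)(2\ 4),\qquad \alpha_1=(1\ 2)\mu_1,\qquad
\beta_1=\mu_0\psi_5^{-2}\psi_1^{-1}\mu_0
=(0\ 4\ 1\ 5\ 2\ 3)\mu_3\mu_1\mu_3\mu_2\mu_0 .
\]
Adding $1$ to every label gives the sequences used there.

A reader comparing the two proofs will notice one discrepancy. The quiver called
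$Q_2$ in~\cite[Section~4.2]{Ish20} is $P$ with the vertex $0$ deleted. All of
$\cS$ acts on it, whereas its isotropy group is taken there to have order three.
The proof above shows that the stated presentation is nevertheless correct.
\end{rem}

\section{Generation by cluster Dehn twists}\label{sec:Dehn}

Following~\cite{Ish19,Ish20}, an element of $\Gamma_R$ of infinite order is a
\emph{cluster Dehn twist} if, after a change of base seed, one of its non-zero
powers is a non-zero power of a loop $(p\ q)\mu_p$. This property is invariant
under conjugation.

\begin{proof}[Proof of Corollary~\ref{cor:Dehn}]
The loop $\phi_i$ fixes the cluster variable $A_0$ and acts by
\[
(A_i,A_{i'})\longmapsto\big(A_{i'},\,(A_{i'}^2+A_0)/A_i\big).
\]
Iterating from $A_0=A_i=A_{i'}=1$ gives the sequence $1,1,2,5,13,\dots$, which
increases strictly after the first step. So $\phi_i$ has infinite order and is a
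cluster Dehn twist. The same applies to $\alpha_1$.

In type $X_7$, relation~\eqref{B} gives $\psi_i^4=\phi_i^2$, so $\psi_i$ is also
a cluster Dehn twist. It also gives $\sigma_{jk}=\phi_i\psi_i^{-2}$, so the six
elements $\phi_i,\psi_i$ generate $\wG_{X_7}$. In type $X_6$, the four elements
$\alpha_1,\gamma_1,\alpha_2,\gamma_2$ are conjugates of $\alpha_1$, and by
Remark~\ref{rem:braid} they generate a subgroup of index two in $\wG_{X_6}$. The
corollary follows on passing to the quotients $\Gamma_{X_7}$ and $\Gamma_{X_6}$.
\end{proof}

\end{document}
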